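# Convolution of normalized conjugacy classes in symmetric groups: a direct proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note gives a short proof of the Ivanov–Kerov convolution formula [4, Theorem 7.1], carried out entirely inside the group ring of the symmetric group.

For a partition $\rho\vdash r\le n$, write $m_k(\rho)$ for the number of its parts equal to $k$, and put $\tilde\rho=\rho\cup(1^{n-r})$. The class sum of cycle type $\tilde\rho$ in $\mathbb Z[\mathfrak S_n]$ is denoted by $C_{\rho;n}$, and its normalized version is

$$
A_{\rho;n}=\binom{n-r+m_1(\rho)}{m_1(\rho)}\,C_{\rho;n}. \tag{1.1}
$$

Both are taken to be zero when $r>n$. Ivanov and Kerov proved that

$$
A_{\sigma;n}\,A_{\tau;n}=\sum_\rho g_{\sigma,\tau}^\rho\,A_{\rho;n}, \tag{1.2}
$$

where the $g_{\sigma,\tau}^\rho$ are non-negative integers that do not depend on $n$ and vanish for $|\rho|>|\sigma|+|\tau|$. This refines the polynomiality theorem of Farahat and Higman [2].

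For fixed $n$ the elements $A_{\rho;n}$ are linearly dependent, so the constants cannot be read off from the product. In [4] they are obtained by lifting the classes to a larger algebra. That proof introduces the semigroup of partial permutations, describes the orbits and invariants of a group of its automorphisms, and passes to a projective limit. It then returns to $\mathfrak S_n$ through two homomorphisms, one truncating and one forgetting supports. A condensed account is given in [7, §1].

Méliot [8, §3.2] and Neretin [9] use the same semigroup to expand the product over partial matchings. Thibon [11, Theorem 3.2] avoids the semigroup by means of differential operators on symmetric functions, whose existence is a separate theorem (see [3]). These three treatments concern the multiples $z_\rho A_{\rho;n}$, where $z_\rho=\prod_k k^{m_k(\rho)}m_k(\rho)!$, and integrality in (1.2) does not follow from them by rescaling alone. Another approach, through characters, comes from the work of Kerov and Olshanski [5].

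We show that no lifting is needed. The product in (1.2) is a sum of pieces indexed by the subsets $d\subset\{1,\dots,n\}$, and the piece indexed by $d$ is central in the group ring of the permutations of $d$. In that centre the ordinary class sums form a basis, so the constants can be read off before summing over $d$. The only fact about symmetric groups that we use is that permutations of the same cycle type differ by a relabelling.

The idea of recording the union of two supports is due to Ivanov and Kerov, and has a forerunner in [2]. The description (2.1) below is their formula (4.3), written as a sum over subsets as in [9]. Our contribution is the observation that these two ingredients suffice, without any of the auxiliary algebras, limits or homomorphisms.

The whole proof is in Section 2. Section 3 deduces the accompanying statements of [4]. Section 4, which is not needed for (1.2), recovers the isomorphism with shifted symmetric functions [4, Theorem 9.1]. Section 5 contains an example.

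## 2. Convolution of normalized classes

Put $\mathbb P_n=\{1,\dots,n\}$. For a finite set $d$ of positive integers, let $\mathfrak S_d$ be its permutation group. If $d\subset d'$, we regard $\mathfrak S_d$ as the subgroup of $\mathfrak S_{d'}$ fixing every point outside $d$.

Let $K_\rho(d)\in\mathbb Z[\mathfrak S_d]$ be the sum of the permutations of $d$ of cycle type $\rho$, where only the cycles in $d$ are counted. Thus $K_\rho(d)=0$ unless $|d|=|\rho|$. We have

$$
A_{\rho;n}=\sum_{d\subset\mathbb P_n}K_\rho(d). \tag{2.1}
$$

Indeed, both sides vanish if $r=|\rho|>n$. Otherwise only permutations of type $\tilde\rho$ occur on the right. Such a permutation occurs in $K_\rho(d)$ exactly when $d$ consists of the points it moves together with $m_1(\rho)$ of its $n-r+m_1(\rho)$ fixed points.

**Theorem 2.1** (Ivanov–Kerov). *For any partitions $\sigma,\tau$ there are non-negative integers $g_{\sigma,\tau}^\rho$, independent of $n$, with the following properties.*

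*a) Formula (1.2) holds for every $n$.*

*b) We have $g_{\sigma,\tau}^\rho=0$ unless $\max(|\sigma|,|\tau|)\le|\rho|\le|\sigma|+|\tau|$. In particular, the non-zero terms of (1.2) have the same indices $\rho$ for all $n\ge|\sigma|+|\tau|$.*

*c) If $w\in\mathfrak S_r$ has cycle type $\rho\vdash r$, then $g_{\sigma,\tau}^\rho$ is the number of quadruples $(d_1,w_1,d_2,w_2)$ in which $w_1\in\mathfrak S_{d_1}$ has type $\sigma$, $w_2\in\mathfrak S_{d_2}$ has type $\tau$, $d_1\cup d_2=\mathbb P_r$ and $w_1w_2=w$.*

*Proof.* For a finite set $d$, put

$$
B(d)=\sum_{d_1\cup d_2=d}K_\sigma(d_1)\,K_\tau(d_2)\ \in\ \mathbb Z[\mathfrak S_d].
$$

Relabelling by any bijection $d\to d'$ turns $B(d)$ into $B(d')$. Hence the coefficient of a permutation in $B(d)$ depends only on its cycle type $\rho\vdash|d|$. Call this coefficient $g_{\sigma,\tau}^\rho$, so that $B(d)=\sum_\rho g_{\sigma,\tau}^\rho K_\rho(d)$ for every $d$. Applying (2.1) at both ends, we get

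$$
A_{\sigma;n}A_{\tau;n}
=\sum_{d\subset\mathbb P_n}B(d)
=\sum_\rho g_{\sigma,\tau}^\rho\sum_{d\subset\mathbb P_n}K_\rho(d)
=\sum_\rho g_{\sigma,\tau}^\rho\,A_{\rho;n}.
$$

This is a). The coefficient of $w$ in $B(\mathbb P_r)$ is the number described in c). That number can be non-zero only if $\mathbb P_r$ is the union of a set of size $|\sigma|$ and a set of size $|\tau|$, which gives b). $\square$

**Remark 2.2.** The algebra $\mathcal A_\infty$ of [4] has a basis $A_\rho$, where $A_\rho$ is the formal sum of all pairs $(d,w)$ with $w\in\mathfrak S_d$ of type $\rho$. Pairs multiply by the rule $(d_1,w_1)(d_2,w_2)=(d_1\cup d_2,w_1w_2)$. The coefficient of $(\mathbb P_r,w)$ in $A_\sigma A_\tau$ is therefore the number in c). So our constants are the structure constants of $\mathcal A_\infty$, and Theorem 2.1 contains all of [4, Theorem 7.1].

## 3. Properties of the structure constants

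The statements of this section appear in [4, §§6–7]. We include their short deductions for completeness.

**Proposition 3.1.** *The validity of (1.2) for all $n$ determines the numbers $g_{\sigma,\tau}^\rho$ uniquely.*

*Proof.* Suppose that $\sum_\rho c_\rho A_{\rho;n}=0$ for all $n$, with some $c_\rho\ne0$. Let $r$ be the least size of such a $\rho$. For $n=r$ the relation reads $\sum_{\rho\vdash r}c_\rho K_\rho(\mathbb P_r)=0$. This is impossible, since distinct class sums are linearly independent. $\square$

Consequently $\mathcal A_\infty$ may be identified with the span of the sequences $(A_{\rho;n})_{n\ge0}$ in the product of the centres of the algebras $\mathbb C[\mathfrak S_n]$. This point of view is due to Mironov, Morozov and Natanzon; see [1].

**Proposition 3.2.** *The only partition of size $|\sigma|+|\tau|$ with a non-zero constant in (1.2) is $\sigma\cup\tau$, and*

$$
g_{\sigma,\tau}^{\sigma\cup\tau}=\prod_{k\ge1}\binom{m_k(\sigma)+m_k(\tau)}{m_k(\sigma)}.
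$$

*Proof.* For this size, the sets $d_1,d_2$ in Theorem 2.1 c) are disjoint. A quadruple is then a distribution of the cycles of $w$ between $w_1$ and $w_2$ with the prescribed types. $\square$

**Proposition 3.3** (Farahat–Higman). *Let $\sigma,\tau$ have no parts equal to $1$. Then*

$$
C_{\sigma;n}\,C_{\tau;n}=\sum_{|\nu|\le n,\ m_1(\nu)=0}q_{\sigma,\tau}^\nu(n)\,C_{\nu;n},
\qquad
q_{\sigma,\tau}^\nu(n)=\sum_{k\ge0}g_{\sigma,\tau}^{\nu\cup(1^k)}\binom{n-|\nu|}{k}.
$$

*Each $q_{\sigma,\tau}^\nu$ is an integer-valued polynomial of degree at most $|\sigma|+|\tau|-|\nu|$.*

*Proof.* If $m_1(\nu)=0$ and $|\nu|\le n$, then (1.1) gives $A_{\nu\cup(1^k);n}=\binom{n-|\nu|}{k}C_{\nu;n}$ for all $k\ge0$. Substitute this into (1.2). The degree bound follows from Theorem 2.1 b). $\square$

## 4. Isomorphism with the algebra of shifted symmetric functions

Let $\Lambda^*(N)$ consist of the complex polynomials in $x_1,\dots,x_N$ that are symmetric in the variables $l_i=x_i+N-i$. An element of $\Lambda^*$ is a sequence $f_N\in\Lambda^*(N)$ of bounded degree with $f_{N+1}(x_1,\dots,x_N,0)=f_N(x_1,\dots,x_N)$. It is determined by its values on partitions, because the partitions with at most $N$ parts are Zariski dense in $\mathbb C^N$.

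Write $u^{\underline k}=u(u-1)\cdots(u-k+1)$, and let $\chi^\mu$ be the irreducible character indexed by $\mu$. Following Okounkov and Olshanski [10], define for $\rho\vdash r$

$$
s_\mu^*=\frac{\det\big[\,l_i^{\,\underline{\mu_j+N-j}}\,\big]}{\det\big[\,l_i^{\,\underline{N-j}}\,\big]},
\qquad
p_\rho^\#=\sum_{\mu\vdash r}\chi_\rho^\mu\,s_\mu^*,
$$

with $s_\mu^*=0$ if $\mu$ has more than $N$ parts.

We use two classical facts from [6, I.2 and I.7]. First, the products of power sums $p_\rho$ form a basis of the symmetric functions over $\mathbb C$. Second, in variables $t_1,\dots,t_N$, with $a_\alpha=\det[t_i^{\alpha_j}]$ and $\delta=(N-1,\dots,1,0)$, the Frobenius formula states that

$$
p_\rho\,a_\delta=\sum_{\mu\vdash r,\ \ell(\mu)\le N}\chi_\rho^\mu\,a_{\mu+\delta}. \tag{4.1}
$$

The next lemma is known [5, 10]. Its proof is a standard kind of computation with (4.1); compare [6, I.7, Example 7].

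**Lemma 4.1.** *The elements $p_\rho^\#$ form a basis of $\Lambda^*$. For $\rho\vdash r$ and $\lambda\vdash n$,*

$$
p_\rho^\#(\lambda)=
\begin{cases}
n^{\underline r}\,\chi_{\tilde\rho}^\lambda/\dim\lambda,& n\ge r,\\
0,& n<r.
\end{cases} \tag{4.2}
$$

*Proof.* Let $T$ be the linear map sending $t_1^{\alpha_1}\cdots t_N^{\alpha_N}$ to $l_1^{\,\underline{\alpha_1}}\cdots l_N^{\,\underline{\alpha_N}}$. By (4.1),

$$
p_\rho^\#=T(p_\rho a_\delta)/T(a_\delta).
$$

The map $T$ commutes with permutations of the variables and preserves highest homogeneous components. Hence $T(a_\delta)$ is the Vandermonde determinant in the $l_i$, and $p_\rho^\#$ is a polynomial in $\Lambda^*(N)$ with highest component $p_\rho(x_1,\dots,x_N)$.

For a vector $l$ of non-negative integers, put $l!=\prod_i l_i!$. The identity $(Tf)(l)=l!\,[t^l]\,f e^{p_1}$ holds for monomials $f$, hence for all polynomials. Take $l=\lambda+\delta$ with $\ell(\lambda)\le N$. By degree, $T(p_\rho a_\delta)(l)=0$ if $n<r$. If $n\ge r$, then (4.1) gives

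$$
T(p_\rho a_\delta)(l)=\frac{l!}{(n-r)!}\,[t^l]\,p_\rho\,p_1^{\,n-r}a_\delta=\frac{l!}{(n-r)!}\,\chi_{\tilde\rho}^\lambda .
$$

Dividing by the same expression for $\rho=\varnothing$, we obtain (4.2).

These values do not depend on $N$, so by density $p_\rho^\#$ defines an element of $\Lambda^*$. The highest component of any non-zero element of $\Lambda^*$ is a symmetric function, and that of $p_\rho^\#$ is $p_\rho$. The basis property follows by induction on the degree. $\square$

**Theorem 4.2** (Ivanov–Kerov). *The linear map $A_\rho\mapsto p_\rho^\#/z_\rho$ is an isomorphism of algebras $\mathcal A_\infty\to\Lambda^*$.*

*Proof.* The map is bijective by Lemma 4.1. By (2.1), the central element $A_{\rho;n}$ is a sum of $\binom nr r!/z_\rho=n^{\underline r}/z_\rho$ permutations of type $\tilde\rho$, counted with repetitions. By Schur's lemma and (4.2), it acts in the irreducible representation $\lambda\vdash n$ as the scalar $p_\rho^\#(\lambda)/z_\rho$; this also holds for $r>n$. Evaluating (1.2) in every irreducible representation shows that the map is multiplicative. $\square$

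## 5. An example of convolution

Take $\sigma=\tau=(3)$. Each pair of three-element sets $d_1,d_2$ contributes four products to $B(d_1\cup d_2)$. Dividing the number of products of each type by the size of the corresponding class gives $B(d)$.

| size of $d$ | pairs $(d_1,d_2)$ | types of the four products | $B(d)$ |
|---|---|---|---|
| 3 | 1 | two of type $(1^3)$, two of type $(3)$ | $2K_{(1^3)}(d)+K_{(3)}(d)$ |
| 4 | 12 | two of type $(3,1)$, two of type $(2^2)$ | $3K_{(3,1)}(d)+8K_{(2^2)}(d)$ |
| 5 | 30 | all of type $(5)$ | $5K_{(5)}(d)$ |
| 6 | 20 | all of type $(3^2)$ | $2K_{(3^2)}(d)$ |

Summing over $d\subset\mathbb P_n$, we find for every $n$

$$
A_{(3);n}^2=2A_{(1^3);n}+A_{(3);n}+3A_{(3,1);n}+8A_{(2^2);n}+5A_{(5);n}+2A_{(3^2);n},
$$

in agreement with [4, §11]. The proportional elements $A_{(3);n}$ and $A_{(3,1);n}$ come from sets $d$ of different sizes, so their coefficients are found separately.

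## References

1. A. V. Alexeevski, S. M. Natanzon, *Algebras of conjugacy classes of partial elements*, arXiv:1310.5860.
2. H. K. Farahat, G. Higman, *The centres of symmetric group rings*, Proc. Roy. Soc. London Ser. A **250** (1959), 212–221.
3. A. Goupil, D. Poulalhon, G. Schaeffer, *Katriel's operators for products of conjugacy classes of $S_n$*, J. Algebraic Combin. **21** (2005), 137–146.
4. V. Ivanov, S. Kerov, *The algebra of conjugacy classes in symmetric groups, and partial permutations*, Zap. Nauchn. Sem. POMI **256** (1999), 95–120; arXiv:math/0302203.
5. S. Kerov, G. Olshanski, *Polynomial functions on the set of Young diagrams*, C. R. Acad. Sci. Paris Sér. I **319** (1994), 121–126.
6. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
7. P.-L. Méliot, *Products of Geck–Rouquier conjugacy classes and the Hecke algebra of composed permutations*, arXiv:1009.4285.
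8. P.-L. Méliot, *A central limit theorem for the characters of the infinite symmetric group and of the infinite Hecke algebra*, arXiv:1105.0091.
9. Yu. A. Neretin, *Algebras of conjugacy classes in symmetric groups and checker triangulated surfaces*, arXiv:1604.05755.
10. A. Okounkov, G. Olshanski, *Shifted Schur functions*, St. Petersburg Math. J. **9** (1998), 239–300.
11. J.-Y. Thibon, *Stable symmetric series, differential operators, and Jack deformations*, arXiv:2608.25651.
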